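\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathbf i}
\newcommand{\eps}{\epsilon}
\newcommand{\vt}{\vartheta}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\begin{center}
{\LARGE\bf Quarter-BPS Black Holes in AdS$_4$ with\\[2mm] NUT Charge, Rotation and Acceleration}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider $\mathcal N=2$ Fayet-Iliopoulos gauged supergravity with $n_v$ vector multiplets, a symmetric very special K\"ahler scalar manifold and a supersymmetric AdS$_4$ vacuum. We solve the quartic ansatz for quarter-BPS AdS$_4$-NUT solutions when the four roots are distinct, which frees the charges from the AdS$_2$ constraint. We then give in closed form a $(2n_v+4)$-parameter quarter-BPS solution with running scalars, dyonic and NUT charges, rotation and acceleration. It contains black holes with spindle horizons for which all $2n_v$ flavour charges are independent.
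\end{abstract}

\tableofcontents

\section{Introduction}

Exact supersymmetric black holes in AdS$_4$ are the main testing ground for holographic counts of microstates in four dimensions. With constant scalars the natural family is that of Plebanski and Demianski \cite{PD}, which has mass, NUT charge, rotation, acceleration and dyonic charge. Its supersymmetric members were found in \cite{AMO,KN}, and they include black holes whose horizon is a spindle \cite{FGIMS}.

With running scalars, the static solutions of Fayet-Iliopoulos (FI) gauged supergravity were obtained in \cite{CK,Katmadas,Halmagyi}. Erbin and Halmagyi \cite{EH} added NUT charge for any symmetric very special K\"ahler manifold. In their solutions the quartic metric function has a double root, so that the charges obey a polynomial constraint in addition to the twist condition. They left open the case of four independent roots, as well as the inclusion of rotation and acceleration.

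Hristov, Katmadas and Toldo later found extremal rotating solutions of the same models, with a topological twist \cite{HKT1} and without one \cite{HKT2}. These do not accelerate. Rotating spindle horizons with pairwise equal charges were constructed in \cite{FIMS}. For the STU model, the non-extremal solutions of \cite{CC} have very recently been extended to rotating solutions with eight charges \cite{ML,WZ,NUT13}, and V\'azquez-Poritz \cite{VP} has added acceleration. This last work is the closest to ours. Its eight-charge solution is specified through roots of sextic equations, and its supersymmetric limit, which realizes the horizons of \cite{FIMS}, is worked out for pairwise equal charges.

We work directly with the BPS equations and obtain three results, each valid for every symmetric model with a supersymmetric AdS$_4$ vacuum.
\begin{enumerate}
\item We find all asymptotically AdS$_4$ solutions of the ansatz of \cite{EH} with four distinct roots, see \eqref{fourroots}. The NUT and Maxwell charges are subject to no equation other than the twist condition. The main solution of \cite{EH} reduces to the one-line formula \eqref{doubleroot}.
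\item We find an explicit quarter-BPS solution with rotation and acceleration, see \eqref{solution} and \eqref{metric}. It has $2n_v+4$ free parameters. This is the number of Maxwell charges together with mass, NUT charge, rotation and acceleration, less two BPS conditions.
\item We show that this solution contains regular extremal black holes with spindle horizons, whose $2n_v$ electric and magnetic flavour charges fill an open set.
\end{enumerate}
Two ingredients come from earlier work. The separable form of the three-dimensional base is that of \cite{KN,HKT2}. Acceleration is produced by a $PSL(2,\mathbb R)$ symmetry that was found in minimal gauged supergravity in \cite{CCKM}, and which we extend to vector multiplets. In the STU model we expect our solution to be a supersymmetric locus of \cite{VP}, but we have not matched parameters and we do not use that solution.

Section \ref{sec:constant} recalls two constant scalar solutions and section \ref{sec:BPS} sets up the BPS equations. The three results are derived in sections \ref{sec:four}, \ref{sec:rot} and \ref{sec:BH}. Conventions and the longer algebra are collected in the appendices.

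\section{Lessons From the Constant Scalar Solutions}\label{sec:constant}

Let $L$ be the AdS$_4$ radius. The quarter-BPS AdS$_4$-NUT solution of \cite{AMO} has $-g_{tt}=e^{2U}=e^{2V}/(r^2+N^2)$, where $e^{2V}=L^{-2}|(r-r_1)(r-r_3)|^2$ and $r_1+r_3=2iN$. Therefore
\begin{equation}
e^{-2U}=\frac{L^2}{4}\Big|\frac1{r-r_1}+\frac1{r-r_3}\Big|^2 .
\end{equation}
This suggests expanding the sections in partial fractions instead of in powers of $r$.

The supersymmetric Kerr-Newman-AdS black hole \cite{KP} can be written as
\begin{align}
\frac{ds^2}{L^2}={}&-\frac QW\Big[\frac{p^2+\frac14}{K}dt-\frac{2(p_0^2-p^2)}{p_0}d\phi\Big]^2
+\frac PW\Big[\frac{\hat q^2-\frac14}{K}dt+\frac{2(\hat q^2+p_0^2)}{p_0}d\phi\Big]^2\nonumber\\
&+W\Big(\frac{dq^2}Q+\frac{dp^2}P\Big),\label{KN}
\end{align}
where $0<p_0<\frac12$, $\ell=1/(4p_0)$, $K=p_0+\ell$, $\hat q=q+\frac12$ and
\begin{equation}
Q=2q^2\big[(q+1)^2+K^2\big],\qquad P=2(p_0^2-p^2)(\ell^2-p^2),\qquad W=2(\hat q^2+p^2).
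\end{equation}
The exterior is $q>0$, $|p|\le p_0$. One finds $-g_{tt}=L^2(p^2Q+q^2P)/W$, and this combination will persist with running scalars. Since $Q/2=(\hat q^2+p_0^2)(\hat q^2+\ell^2)-K^2(\hat q-\frac14)$, on and outside the horizon we have
\begin{equation}
\frac{W g_{\phi\phi}}{L^2\,(p_0^2-p^2)}\ \ge\ \frac{8}{p_0^2}(\ell^2-p_0^2)(\hat q^2+p_0^2)(\hat q^2+p^2).\label{KNbound}
\end{equation}

\section{The BPS Equations}\label{sec:BPS}

\subsection{The Stationary Ansatz}

We use signature $(-+++)$ and take
\begin{equation}
ds^2=-e^{2U}(dt+\omega)^2+e^{-2U}ds_3^2,\qquad ds_3^2=dr^2+e^{2V}(dx^2+d\phi^2),
\end{equation}
with the base oriented by $dr\wedge dx\wedge d\phi$. The section $\cV$, the spinor phase $\psi$ and the warp factor are encoded in one real symplectic vector,
\begin{equation}
Y=\Im\big(e^{-U}e^{-i\psi}\cV\big),\qquad e^{-2U}=4\sqrt{I_4(Y)} .
\end{equation}
Let $\cG$ be the vector of gaugings. We start from the classification of timelike supersymmetric solutions \cite{CKMZ,MO}, in the form given in section 2.3 of \cite{HKT1} and used in \cite{HKT2}, where $\mathcal I=2Y$. It states that the conditions
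\begin{equation}
\begin{gathered}
\partial_rV=2\langle\cG,Y\rangle,\qquad \star d\omega=4\langle dY,Y\rangle+8\langle\cG,I_4'(Y)\rangle dr,\\
\cF=r\,\cG\,d\omega-\star\Big(2dY+\big[4\langle\cG,Y\rangle Y-I_4'(\cG,Y,Y)\big]dr\Big),\\
d\cF=0,\qquad \langle\cG,\cF\rangle=d\big(\partial_xV\,d\phi-\partial_\phi V\,dx\big)
\end{gathered}\label{start}
\end{equation}
give a solution of the field equations with at least two real supercharges. The field strengths and their duals are
\begin{equation}
\cF+d\big[(\mathcal R-r\cG)(dt+\omega)\big],\qquad \mathcal R=-\frac{I_4'(Y)}{4I_4(Y)} .\label{F4}
\end{equation}

\subsection{Symmetric Scalar Manifolds}

In a basis adapted to the vacuum (appendix \ref{app:special}) a real symplectic vector is a pair $Y=(h,Z)$. Here $h=a+ib$ is a complex number and $Z$ has $n_v$ complex components, with a cubic norm $\det Z$ and a quadratic adjoint $Z^\#$. In the STU model $\det Z=Z_1Z_2Z_3$ and $Z^\#=(Z_2Z_3,Z_3Z_1,Z_1Z_2)$. We write $\one=(1,0)$ and $\ii=(i,0)$, and define
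\begin{equation}
\begin{aligned}
\{Y,Y'\}&=\Im\big(h\bar h'-Z\cdot\bar Z'\big),\\
\cU(Y)&=\big(2h^2-|h|^2+|Z|^2,\ 2hZ+2\bar Z^\#\big),\\
\cK(Y)&=b\big(|h|^2-|Z|^2\big)+2\Im\det Z .
\end{aligned}\label{defs}
\end{equation}
These satisfy
\begin{gather}
\{Y,\cU(Y)\}=-3\cK(Y),\qquad d\cK=\{dY,\,2aY-\cU(Y)\},\label{ham}\\
\cU(Y+\nu\one)=\cU(Y)+2\nu Y+2\nu b\,\ii+\nu^2\one,\qquad \cK(Y+\nu\one)=\cK(Y)+2\nu ab+\nu^2b .\label{shift}
\end{gather}
We rescale $t\to L^2t$ and put $\omega=L^2\varpi$. With $\Delta_2=\partial_x^2+\partial_\phi^2$, the conditions \eqref{start} become
\begin{equation}
\boxed{\begin{aligned}
\partial_rV&=2a,\\
\star d\varpi&=2\{dY,Y\}+4\cK\,dr,\\
d\star(dY+\cU\,dr)&=\ii\,dr\wedge d\varpi,\\
\Delta_2V&=-2e^{2V}\big(\partial_ra+\Re\cU_h\big).
\end{aligned}}\label{BPS}
\end{equation}
The $a$-component of the third equation is the $r$-derivative of the fourth.

\subsection{Changing the Radial Coordinate}\label{sec:mobius}

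Let $\xi$ be a new radial coordinate and set
\begin{equation}
dr=\frac{d\xi}{R(\xi)},\qquad e^V=\frac{e^{\hat V}}R,\qquad Y=R\,(X+\nu\one),\qquad \nu=-\frac{R_\xi}{2R},\qquad \cS=\nu_\xi-\nu^2 .\label{reparam}
\end{equation}
Let $\hat\star$ and $\dv$ refer to the metric $R^2ds_3^2$, let $a,b,\cU,\cK$ now be evaluated on $X$, and put $J=dX+\cU\,d\xi$. In appendix \ref{app:radial} we show that \eqref{BPS} is equivalent to
\begin{gather}
\hat V_\xi=2a,\qquad \Delta_2\hat V=-2e^{2\hat V}\big(a_\xi+\Re\cU_h+\cS\big),\label{hatV}\\
\dv J_Z=0,\qquad \dv J_b+4\cS b=2\{X_\xi,X\}+4\cK,\label{hatJ}\\
\hat\star d\varpi=R\big(2\{dX,X\}+4\cK\,d\xi\big)-R_\xi J_b+R_{\xi\xi}\,b\,d\xi .\label{hatom}
\end{gather}
Now $2\cS$ is the Schwarzian derivative of $r(\xi)$. For a M\"obius map the pairs $(X,\hat V)$ and $(Y,V)$ therefore obey the same equations. This extends the symmetry of \cite{CCKM} to all symmetric models.

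\section{Four Independent Roots}\label{sec:four}

Take $ds_3^2=dr^2+F(r)\,d\Sigma_g^2$, where $\Sigma_g$ has curvature $\kappa$, together with $Y=Y(r)$, $d\varpi=n\,{\rm vol}(\Sigma_g)$ and $\cF=\cQ\,{\rm vol}(\Sigma_g)$. The BPS equations reduce to
\begin{equation}
F'=4aF,\qquad F\big(Y'+\cU(Y)\big)=nr\,\ii-\tfrac12\cQ,\qquad n=F\big(2\{Y',Y\}+4\cK\big)\label{ODE}
\end{equation}
and the twist condition $\langle\cG,\cQ\rangle=-\kappa$. These are the equations of \cite{EH}, whose variables are $e^{2V}=F$, $\Im\widetilde\cV=\sqrt F\,Y$ and $2N\kappa=L^2n$. Their ansatz is that $F=v_4\prod_\alpha(r-r_\alpha)$ is quartic and $FY$ is cubic, with the AdS$_4$ boundary condition $rY\to\one$. The twist condition determines $\kappa$, which we normalize by rescaling $F$.

\subsection{The Real Constraint}\label{sec:lemma}

We will use the following fact twice. \emph{If $F$ is a polynomial with a root of odd multiplicity and $Y$ is rational, then the first two equations of \eqref{ODE} imply the third.}

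To see this put $S=nr\ii-\frac12\cQ$ and $\mathcal C=F(2\{Y',Y\}+4\cK)-n$. By \eqref{ham} we have $\mathcal C=2\{S,Y\}-2F\cK-n$ and $F\cK'=2aF\{Y',Y\}+\{S,Y'\}$. Hence
\begin{equation}
\mathcal C'=2na-8aF\cK-4aF\{Y',Y\}=-2a\,\mathcal C .
\end{equation}
So $F\mathcal C^2$ is constant. As $\mathcal C$ is rational, this constant can be non-zero only if every root of $F$ has even multiplicity. This also explains why an extra condition on the NUT charge appears in \cite{EH} exactly when there is a pair of double roots.

\subsection{The Solution}

Suppose that the roots are distinct, so that $Y=\sum_\alpha V_\alpha/(r-r_\alpha)$. The residues are complexified vectors $(h,Z,\tilde Z,\tilde h)$, in which $\tilde h$ and $\tilde Z$ replace $\bar h$ and $\bar Z$. The first equation of \eqref{ODE} says that $a(V_\alpha)=\frac14$. The second forbids a double pole in $Y'+\cU(Y)$, so $\cU(V_\alpha)=V_\alpha$. Together these read
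\begin{equation}
h+\tilde h=\tfrac12,\qquad h\tilde Z=Z^\#,\qquad \tilde hZ=\tilde Z^\#,\qquad Z\cdot\tilde Z=3h\tilde h .
\end{equation}
At least one of $h$ and $\tilde h$ is non-zero. The solutions are therefore
\begin{equation}
V(z)=\frac{(1,\,z,\,z^\#,\,\det z)}{2(1+\det z)}
\end{equation}
and the same vectors with the four entries reversed. We call them \emph{normalized sections}: they are the values of $\cV/(4\langle\cG,\cV\rangle)$ on the compact dual of the scalar manifold.

Conversely, let the $V_\alpha$ be normalized sections with sum $\one$. Then $F(Y'+\cU)$ has no poles. At large $r$ write $Y=\one/r+Y_1/r^2+\dots$. By \eqref{shift}, $Y'+\cU=2b(Y_1)\,\ii/r^3+O(r^{-4})$. So $F(Y'+\cU)$ is linear in $r$ with slope along $\ii$, and this defines $n$ and $\cQ$. The remaining equation holds by section \ref{sec:lemma}. The general solution with distinct roots is thus
\begin{equation}
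\boxed{\ Y=\sum_{\alpha=1}^4\frac{V_\alpha}{r-r_\alpha},\qquad V_\alpha\ \text{normalized sections},\qquad \sum_{\alpha=1}^4V_\alpha=\one=\frac{I_4'(\cG)}{4I_4(\cG)}\ }\label{fourroots}
\end{equation}
The roots are arbitrary. Reality means that complex conjugation permutes the pairs $(r_\alpha,V_\alpha)$.

Two of the sections can be chosen freely. Given $V_1$ and $V_2$, put $T=\one-V_1-V_2$ and assume $I_4(T)\neq0$. Then
\begin{equation}
V_{3,4}=\frac T2\pm\frac{I_4'(T)}{4\sqrt{-I_4(T)}}\label{V34}
\end{equation}
is the unique splitting of $T$ into two multiples of sections, and $\{V_3,V_4\}\neq0$ (appendix \ref{app:special}). We must show that both are normalized. Any multiple of a section obeys $\cU(V)=4a(V)V$, so \eqref{ham} gives
\begin{equation}
\cK(V+V')=2\big(a(V)-a(V')\big)\{V,V'\}.
\end{equation}
In particular $\cK(V_1+V_2)=0$. Since $a(V_1+V_2)=\frac12$, equation \eqref{shift} then gives $\cK(T)=0$. Hence $a(V_3)=a(V_4)=\frac14$, as required.

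\subsection{Single Double Root}

Let $r_3=r_4=0$ and, as in \cite{EH}, let $FY$ vanish at $r=0$. The factor $F$ now removes the double pole at the origin, and the rest of the argument is unchanged. The general solution is
\begin{equation}
Y=\frac{V_1}{r-r_1}+\frac{V_2}{r-r_2}+\frac{\one-V_1-V_2}{r}.\label{doubleroot}
\end{equation}
The black holes of section 6 of \cite{EH} are therefore all of this form.

\subsection{The Charges}

Take $V_1=V(z)$, $V_2=\bar V_1$, $r_2=\bar r_1$ and $r_4=\bar r_3$. Shift $r$ so that $r_1+r_3=2iN_0$ with $N_0$ real, and put $\beta=\frac14(r_1-r_3)^2$. For small $z$ the sum rule gives $V_3=V(z')$ with $z'=-z-2\bar z^\#+O(z^3)$. Substituting into \eqref{ODE} we get
\begin{equation}
n=2v_4N_0+O(z^2),\qquad \cQ_h=2v_4(2N_0^2+\bar\beta)+O(z^2),\qquad \cQ_Z=2\kappa\,\bar z^\#+O(z^3),
\end{equation}
where $\kappa=-\Re\cQ_h$. The map $z\mapsto z^\#$ has generically non-zero Jacobian, because $(z^\#)^\#=z\det z$. For $\kappa\ne0$ the values of $(n,\cQ)$ therefore fill an open set. The AdS$_2$ constraint of \cite{EH} is absent, and only the twist condition remains.

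If $N_0\neq0$ and no root is real, then at $z=0$ the function $(1+r^2)^2I_4(Y)$ is positive on $\mathbb R\cup\{\infty\}$. By compactness this persists for small $z$. These solutions have running scalars and no horizon, and apart from the usual Misner string they are smooth for all real $r$.

\section{Rotation and Acceleration}\label{sec:rot}

\subsection{The Solution}

The parameters are a complex $n_v$-vector $z$ and four real numbers $\gamma,\eps,c_1,\alpha$. From $z$ we form
\begin{equation}
\begin{gathered}
\lambda=\det z,\qquad y=z-z^\#\times\bar z+\lambda\bar z^\#,\\
e_2=3-2|z|^2+|z^\#|^2,\qquad e_3=1-|z|^2+|z^\#|^2-|\lambda|^2,\qquad \sigma=e_2-2e_3,
\end{gathered}
\end{equation}
and we set
\begin{equation}
\eps'=\eps+\tfrac14e_3,\qquad c_2=2e_2-3e_3-c_1,\qquad \mu^R_\pm+i\mu^I_\pm=e^{i\gamma}\pm\bar\lambda e^{-i\gamma}.
\end{equation}
The dependence on the two coordinates $(q,p)$ enters through
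\begin{equation}
u=e^{i\gamma}\Big(q+ip+\frac{\eps'}q-\frac{i\eps}p\Big),\qquad v=e^{-i\gamma}\Big(q-ip-\frac{\eps'}q-\frac{i\eps}p\Big),\qquad w=u+\bar\lambda v,
\end{equation}
which obey $|u|^2-|v|^2=e_3$. Define
\begin{equation}
\eta=uv-\lambda u-v,\qquad \zeta=zu+\bar z^\#v-y,\qquad \Lambda=2\big(|u|^2-w-\bar w+\sigma\big).
\end{equation}
The last function separates as $\Lambda=f(q)+g(p)$, with
\begin{equation}
\begin{aligned}
Q&=q^2f=2q^4-4\mu_+^Rq^3+c_1q^2-4\eps'\mu_-^Rq+2\eps'^2,\\
P&=p^2g=2p^4+4\mu_-^Ip^3+c_2p^2-4\eps\mu_+^Ip+2\eps^2 .
\end{aligned}
\end{equation}
Finally let $H=1-\alpha qp$ and
\begin{equation}
\begin{aligned}
\chi_1(q)&=-\frac{2\eps'}{q^2}+\frac{2\mu_-^R}q-2\alpha\Big(\mu_+^Iq+\frac{\eps'\mu_-^I}q\Big)+2\alpha^2\eps\,(q^2-\mu_+^Rq),\\
\chi_2(p)&=-\frac{2\eps}{p^2}+\frac{2\mu_+^I}p-2\alpha\Big(\mu_-^Rp-\frac{\eps\mu_+^R}p\Big)+2\alpha^2\eps'(p^2+\mu_-^Ip).
\end{aligned}\label{chi}
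\end{equation}
Our main result is that, for all values of the parameters, the BPS equations \eqref{BPS} are solved by
\begin{equation}
\boxed{\begin{gathered}
r=\frac{qp}H,\qquad dx=\frac{p\,dp}P-\frac{q\,dq}Q,\qquad e^{2V}=\frac{QP}{H^4},\\
Y=\frac{H^2}{qp}\left[\frac{(\eta,\zeta)}\Lambda+\frac{1+\alpha qp}{2H}\,\one\right],\qquad \varpi=\frac{g\chi_1-f\chi_2}{\Lambda}\,d\phi .
\end{gathered}}\label{solution}
\end{equation}
The gauge fields follow from \eqref{start} and \eqref{F4}. We evaluate $I_4(Y)$ in appendix \ref{app:W}, and the metric is
\begin{equation}
ds^2=\frac{L^2}{H^2}\left[\frac{-D\,dt^2-2E\,dt\,d\phi+C\,d\phi^2}W+W\Big(\frac{dq^2}Q+\frac{dp^2}P\Big)\right],\label{metric}
\end{equation}
where
\begin{equation}
\begin{gathered}
D=p^2Q+q^2P,\qquad E=q^2P\chi_1-p^2Q\chi_2,\qquad C=QP\,\Xi-q^2P\chi_1^2-p^2Q\chi_2^2,\\
W^2=D\,\Xi-q^2p^2(\chi_1+\chi_2)^2,\qquad \Xi=\alpha^2f\Big(\frac1{\alpha p}\Big)+\alpha^2g\Big(\frac1{\alpha q}\Big).
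\end{gathered}\label{metricfns}
\end{equation}
These obey $DC+E^2=W^2QP$, and $\Xi$ is polynomial in $\alpha$. In $Q\Xi-q^2\chi_1^2$ the terms of order $q^{-2},q^{-1},q^5,q^6$ cancel, and the same happens in $P\Xi-p^2\chi_2^2$ for $p$. It follows that $D$, $E$, $C$ and $W^2$ are polynomials of degree at most four in each of $q$ and $p$. Up to an overall factor the inverse metric separates:
\begin{equation}
g^{\mu\nu}\partial_\mu\partial_\nu=\frac{H^2}{L^2W}\left[Q\partial_q^2+P\partial_p^2+\frac{(\chi_1\partial_t-\partial_\phi)^2}f+\frac{(\chi_2\partial_t+\partial_\phi)^2}g-\Xi\,\partial_t^2\right].\label{inverse}
\end{equation}

\subsection{Solving the BPS Equations}\label{sec:proof}

The idea is that along each ray $q/p={\rm const}$ the fields solve the ordinary differential equations \eqref{ODE}. Every equation to be checked is an identity between rational functions, so we may take $q,p>0$.

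We use section \ref{sec:mobius} with
\begin{equation}
\xi=\log(qp),\qquad R=\frac{H^2}{qp}=e^{-\xi}-2\alpha+\alpha^2e^\xi,\qquad \nu=\frac{1+\alpha qp}{2H},\qquad \cS=-\frac14 .
\end{equation}
Then $X=\hat X/\Lambda$ with $\hat X=(\eta,\zeta)$, $e^{2\hat V}=fg$, and the rescaled base metric is $\Lambda(dq^2/Q+dp^2/P)+fg\,d\phi^2$. Write $\vt_q=q\partial_q$ and $\vt_p=p\partial_p$. For a one-form $A=A_q\,dq/q+A_p\,dp/p$ we have
\begin{equation}
\Lambda\dv A=\vt_q(fA_q)+\vt_p(gA_p),\qquad \Lambda\,A(\partial_\xi)=fA_q+gA_p .\label{div}
\end{equation}
For any function of the form $\chi=(\chi_1(q)+\chi_2(p))/\Lambda$ we also have
\begin{equation}
\hat\star\,d\Big(\frac{g\chi_1-f\chi_2}\Lambda\,d\phi\Big)=-\vt_p\chi\,\frac{dq}q-\vt_q\chi\,\frac{dp}p,\label{curl}
\end{equation}
since the coefficient of $d\phi$ equals both $\chi_1-f\chi$ and $g\chi-\chi_2$.

\subsubsection*{The equation along rays}

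Let a dot denote $\vt_q+\vt_p$ and let $\delta=\vt_q-\vt_p$. Then
\begin{equation}
\dot u=\bar v,\qquad \dot v=\bar u,\qquad \delta u=e^{2i\gamma}v,\qquad \delta v=e^{-2i\gamma}u .
\end{equation}
It follows that $\dot\Lambda=4\Re\eta$ and $\ddot\Lambda=\Lambda+6|u|^2-2e_2$. The imaginary part of $\eta$ is
\begin{equation}
B=-\frac{2\eps q}p-\frac{2\eps'p}q+\mu_+^Iq+\mu_-^Rp+\frac{\eps\mu_+^R}p-\frac{\eps'\mu_-^I}q,
\end{equation}
and one checks term by term that
\begin{equation}
\dot B=\Im w,\qquad \vt_q\vt_pB+B=\ddot B,\qquad R\dot B-R_\xi B=\chi_1+\chi_2 .\label{Bprops}
\end{equation}
In appendix \ref{app:three} we prove the three algebraic identities
\begin{align}
\bar\eta\,\zeta-\bar\zeta^\#&=\tfrac12\Lambda\,\dot\zeta,\label{id1}\\
3|\eta|^2-|\zeta|^2&=\tfrac12\Lambda\,(3|u|^2-e_2),\label{id2}\\
2\{\delta\hat X,\hat X\}&=\Lambda\,\delta\dot B-\dot B\,\delta\Lambda .\label{id3}
\end{align}
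Put $j=\dot B/\Lambda$. Since $\dot\Lambda=4a\Lambda$, identity \eqref{id1} says that $\dot Z+\cU_Z=0$. Identity \eqref{id2} gives $\dot a+\Re\cU_h=\ddot\Lambda/(4\Lambda)-3|h|^2+|Z|^2=\frac14$. Also $\dot b+\Im\cU_h=\dot b+4ab=j$. Altogether
\begin{equation}
\dot X+\cU(X)=\tfrac14\one+j\,\ii .\label{ray}
\end{equation}

\subsubsection*{The real constraint}

On the ray $(q,p)=(\rho q_0,\rho p_0)$ put $F=\rho^2\Lambda$ and $\tilde Y=(X+\frac12\one)/\rho$. By \eqref{ray} and \eqref{shift},
\begin{equation}
\partial_\rho F=4a(\tilde Y)F,\qquad F\big(\partial_\rho\tilde Y+\cU(\tilde Y)\big)=(\dot B+B)\,\ii .
\end{equation}
The function $\dot B+B$ is linear in $\rho$. These are therefore the first two equations of \eqref{ODE}, with $n\rho=\ddot B+\dot B$.

For $z=\gamma=\eps'=0$ we have $F=2|\rho^2(q_0+ip_0)-\rho+i/(4p_0)|^2$. This quadratic has distinct roots and is not proportional to its conjugate, so $F$ is not a square. Section \ref{sec:lemma} then gives the third equation of \eqref{ODE} on an open set of parameters and rays, and hence everywhere by analyticity. It reads
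\begin{equation}
2\{\dot X,X\}+4\cK=\frac{\ddot B-B}\Lambda=\dot j+4aj-b .
\end{equation}
Contracting \eqref{ray} with $X$ gives $4aj-b=4\{\dot X,X\}+12\cK$, and so $2\{\dot X,X\}+8\cK=-\dot j$. Identity \eqref{id3} says that $2\{\delta X,X\}=\delta j$. The sum and difference of the last two equations are
\begin{equation}
2\{\vt_qX,X\}+4\cK=-\vt_pj,\qquad 2\{\vt_pX,X\}+4\cK=-\vt_qj .\label{key}
\end{equation}

\subsubsection*{The equations on the base}

By \eqref{div}, $\hat V_\xi=\dot\Lambda/(2\Lambda)=2a$ and
\begin{equation}
e^{-2\hat V}\Delta_2\hat V=\dv d\hat V-\hat V_{\xi\xi}-2\hat V_\xi^2=\frac{\ddot\Lambda}{2\Lambda}-2a_\xi-8a^2=2\dot a-2a_\xi .
\end{equation}
So \eqref{hatV} follows from the $a$-component of \eqref{ray}.

The other components of \eqref{ray} give
\begin{equation}
J_Z=-\vt_pZ\,\frac{dq}q-\vt_qZ\,\frac{dp}p,\qquad J_b=(j-\vt_pb)\frac{dq}q+(j-\vt_qb)\frac{dp}p .\label{currents}
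\end{equation}
Since $\vt_q\vt_p\Lambda=0$ we get $\Lambda\dv J_Z=-\vt_q\vt_p\zeta=0$. In the same way, using \eqref{Bprops},
\begin{equation}
\Lambda(\dv J_b-b)=\vt_q(fj)+\vt_p(gj)-\ddot B=-f\,\vt_pj-g\,\vt_qj .
\end{equation}
By \eqref{key} and \eqref{div} this equals $\Lambda(2\{X_\xi,X\}+4\cK)$, which proves \eqref{hatJ}.

Finally, by \eqref{key} and \eqref{currents}, the coefficient of $dq/q$ on the right of \eqref{hatom} is
\begin{equation}
-R\,\vt_pj-R_\xi(j-\vt_pb)+R_{\xi\xi}b=-\vt_p\big(Rj-R_\xi b\big),
\end{equation}
and likewise with $q$ and $p$ exchanged. By \eqref{Bprops} we have $Rj-R_\xi b=(\chi_1+\chi_2)/\Lambda$, so \eqref{hatom} is just \eqref{curl}. This completes the proof of \eqref{solution}.

\subsection{Example: STU Model}\label{sec:STU}

Let $s_i=1-|z_i|^2$ and let $(i,j,k)$ be a permutation of $(1,2,3)$. Then $y_i=z_is_js_k$, and $e_2,e_3$ are the elementary symmetric functions of the $s_i$. With $A=1+\alpha qp$ define
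\begin{equation}
\begin{aligned}
x_\pm&=e^{i\gamma}\big[q+ip\pm\alpha(\eps'p-i\eps q)\big],\\
M_i&=2|x_-|^2-2A\Re(x_++\lambda x_-)+\tfrac12A^2(e_2-e_3)+\tfrac12H^2(2s_js_k-e_2),\\
K_i&=H\big(z_ix_++\bar z_j\bar z_k\bar x_--\tfrac12Ay_i\big).
\end{aligned}\label{MK}
\end{equation}
We use coordinates $\tau_i$ on the three unit discs with the vacuum at the origin. Appendix \ref{app:W} gives
\begin{equation}
\tau_i=\frac{2K_i}{M_i+W},\qquad W^2=M_i^2-4|K_i|^2\quad\text{for each }i .\label{scalars}
\end{equation}
The solution is physical wherever $Q,P>0$ and $M_i>2|K_i|$. For $z=0$ the scalars are constant and four parameters remain. For $z_2=z_3=0$ only $\tau_1$ runs, which is the truncation to pairwise equal charges. For generic $z$ all three complex scalars run.

\section{Double Root: Black Holes with Spindle Horizons}\label{sec:BH}

We now set $\eps'=0$. Then $f$ is a quadratic polynomial and $Q$ has a double root at $q=0$. For
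\begin{equation}
z=0,\qquad \gamma=\pi,\qquad c_1=2+2K^2,\qquad \alpha=0\label{seed}
\end{equation}
the metric \eqref{metric} is \eqref{KN}, up to a shift of $t$ by a multiple of $\phi$. Fix any $p_0\in(0,\frac12)$, take $(z,\gamma,c_1)$ close to \eqref{seed}, and let $p_\pm$ be the roots of $P$ near $\pm p_0$.

On the two axes $\varpi=-\chi_2(p_\pm)d\phi$, so the NUT charge is proportional to $\chi_2(p_+)-\chi_2(p_-)$. This is linear in $\alpha$ and vanishes for
\begin{equation}
\alpha=\frac{\big[\mu_+^I/p-\eps/p^2\big]_{p_-}^{p_+}}{\big[\mu_-^Rp-\eps\mu_+^R/p\big]_{p_-}^{p_+}} .
\end{equation}
At \eqref{seed} the numerator is zero and the denominator is $-2K$. We choose this value of $\alpha$. We also shift $\chi_1$ and $\chi_2$ by opposite constants, which is a shift of $t$, so that $\chi_2(p_\pm)=0$. Then $E$ and $C$ vanish on both axes.

We will show that \emph{every member of this $(2n_v+2)$-parameter family sufficiently close to \eqref{seed} is an asymptotically locally AdS$_4$ black hole. It has no closed timelike curves outside the horizon, and it is smooth on and outside the horizon apart from constant conical angles along the axes. The flavour charges and the ratio of the two angles can be varied independently.}

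\subsection{The Exterior}

The exterior is the region $p_-\le p\le p_+$, $1/q>\alpha p$. We regard $q$ as a coordinate on $\mathbb{RP}^1$, so that the closure of this region is compact. By the degree bounds of section \ref{sec:rot}, the functions
\begin{equation}
\frac f{1+q^2},\qquad \frac{M_i-2|K_i|}{1+q^2},\qquad \frac{C}{(1+q^2)^2(p_+-p)(p-p_-)}
\end{equation}
are continuous in $(q,p)$ and in the parameters, including at $q=\infty$. We may use the STU expressions here because $z$ can be diagonalized (appendix \ref{app:special}).

At \eqref{seed} we have $M_i=W$ and $K_i=0$. Together with \eqref{KNbound}, this shows that all of these functions are strictly positive on the closure. They therefore remain positive for nearby parameters. So the metric and scalars are smooth away from the axes. Moreover $g^{tt}=-H^2C/(L^2WQP)$ is negative, so $t$ is a time function.

The conformal boundary is $1/q=\alpha p$. For $\alpha\ne0$ this is the locus $H=0$, where $\tau_i=0$, $\chi_1+\chi_2=0$ and $\Xi=\alpha^4D$. Hence $W=\alpha^2D$ there, which says that $dH$ has unit norm in the metric $H^2ds^2/L^2$. This is the condition for an asymptotically locally AdS$_4$ metric of radius $L$. Near $q=\infty$ one uses $H/q$ as the defining function, and the same condition follows by continuity, also for $\alpha=0$.

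Near an axis the relation $DC+E^2=W^2QP$ gives $C\simeq W^2P/p_\pm^2$. If $\phi$ has period $\Delta\phi$, the conical angles are therefore
\begin{equation}
\frac{2\pi}{n_\pm}=\frac{\Delta\phi}2\left|\frac{P'(p_\pm)}{p_\pm}\right| .\label{angles}
\end{equation}

\subsection{The Horizon}

The part of the bracket in \eqref{inverse} that depends on $q$ is
\begin{equation}
Q\,\partial_q^2-\frac1Q\Big(S\,\partial_t+\frac{q^2\chi_1}S\,\partial_\phi\Big)^2+\frac1f\Big(1+\frac{q^2\chi_1^2}{S^2}\Big)\partial_\phi^2,\qquad S^2=Q\,\alpha^2g\Big(\frac1{\alpha q}\Big)-q^2\chi_1^2 .
\end{equation}
Both $q\chi_1$ and $S^2$ are polynomials in $q$. At the horizon $S^2=2c_1-4(\mu_-^R)^2$, which is close to $4K^2>0$. In the coordinates
\begin{equation}
t'=t+\int\frac SQ\,dq,\qquad \phi'=\phi+\int\frac{q^2\chi_1}{SQ}\,dq
\end{equation}
the pole cancels and the determinant is unchanged. The metric thus extends analytically through $q=0$, which is a degenerate Killing horizon. The scalars \eqref{scalars} extend as well.

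The field strengths \eqref{F4} are rational in $(q,p)$ and the change of coordinates has a meromorphic Jacobian, so their only possible singularities are poles. Their energy density in a smooth orthonormal frame is a positive definite quadratic form in their components. By Einstein's equations it is locally bounded wherever the metric and scalars are regular. Hence there are no poles on the horizon, on the axes or in the exterior.

\subsection{The Charges}

The flavour charges are the $Z$-components of the flux through a surface of constant $t$ and $q$. The second term of \eqref{F4} does not contribute, because $\omega$ vanishes on the axes. The first term is $\cF_Z=-2\hat\star J_Z$. As $\zeta$ is a sum of a function of $q$ and a function of $p$, equations \eqref{currents} and \eqref{curl} give
\begin{equation}
\frac1{\Delta\phi}\int\cF_Z=2\big[\zeta\big]_{p_-}^{p_+}=2i(p_+-p_-)\left[\Big(1+\frac\eps{p_+p_-}\Big)e^{i\gamma}z-\Big(1-\frac\eps{p_+p_-}\Big)e^{-i\gamma}\bar z^\#\right].\label{flux}
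\end{equation}
At \eqref{seed} we have $1+\eps/(p_+p_-)=1+1/(4p_0^2)\neq0$, so the term linear in $z$ is invertible.

For $z=0$ and $c_1=2\cos^2\gamma+2K^2$ we have $g=2(p+\frac1{4p}+\sin\gamma)^2-2K^2$, and \eqref{angles} gives
\begin{equation}
\frac{n_-^2}{n_+^2}=\frac{(K-\sin\gamma)^2-1}{(K+\sin\gamma)^2-1} .
\end{equation}
This has non-zero derivative at $\gamma=\pi$, while \eqref{flux} vanishes identically at $z=0$. By the inverse function theorem, the $2n_v$ real components of \eqref{flux} and the ratio $n_-/n_+$ take all values in a neighbourhood of $(0,1)$. When the ratio is rational we can choose $\Delta\phi$ so that $n_\pm$ are coprime integers, and the horizon is then the spindle $\mathbb{WCP}^1_{[n_-,n_+]}$.

\section{Conclusions}

We have answered two questions raised in \cite{EH}, for all symmetric very special K\"ahler manifolds. The quartic ansatz with four independent roots is solved by attaching a section to each root. Rotation and acceleration can be included in closed form, and the resulting family contains accelerating black holes with independent flavour charges.

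Several points remain open. Unlike \eqref{fourroots}, the solution \eqref{solution} is a construction, and we have not shown that it exhausts the separable BPS solutions. The solution is exact for all parameters, but we have proved regularity only near the Kerr-Newman family. Further away, the explicit inequalities of section \ref{sec:BH} must be checked. We have also not imposed the flux quantization needed for a smooth lift to M-theory. Lastly, the Euclidean continuation of \eqref{fourroots} is a natural candidate for the matter-coupled bolts whose action is predicted by localization \cite{Sparks}, and it would be worthwhile to study its global structure.

\appendix

\section{Special Geometry Background}\label{app:special}

A symmetric very special K\"ahler manifold is built from a Euclidean cubic Jordan algebra \cite{GST}. Its complexification has a bilinear trace form $Z\cdot Z'$, a norm $\det Z$ and an adjoint $Z^\#$, which obey
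\begin{equation}
d(\det Z)=Z^\#\cdot dZ,\qquad (Z^\#)^\#=Z\det Z .
\end{equation}
We write $Z\times Z'=(Z+Z')^\#-Z^\#-Z'^\#$ and $|Z|^2=Z\cdot\bar Z$. The quartic invariant is normalized by $I_4(A,A,A,A)=24I_4(A)$, $I_4'(A,A,A)=6I_4'(A)$ and $\langle A,I_4'(B,C,D)\rangle=I_4(A,B,C,D)$.

We describe a symplectic vector by its central charge and matter charges at the AdS$_4$ vacuum, rescaled by constants. The standard expression for $I_4$ in these variables \cite{CFMZ} and the symplectic product are
\begin{equation}
\begin{gathered}
I_4(Y)=\frac{L^4}{16}\Delta(Y),\qquad \Delta=\big(|h|^2-|Z|^2\big)^2-4|Z^\#|^2+8\Re\big(\bar h\det Z\big),\\
\langle Y,Y'\rangle=\frac{L^2}2\{Y,Y'\} .
\end{gathered}
\end{equation}
Supersymmetry of the vacuum means that the matter charges of $\cG$ vanish. We choose the phase of the section so that $\cG=2L^{-2}\,\ii$. Then $I_4(\cG)=L^{-4}$ and, by differentiation,
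\begin{equation}
\langle\cG,Y\rangle=a,\qquad \langle\cG,I_4'(Y)\rangle=\tfrac12L^2\cK,\qquad I_4'(\cG,Y,Y)=4aY-2\,\cU(Y).
\end{equation}
These turn \eqref{start} into \eqref{BPS}.

In this basis the section at the point $\tau$ is proportional to $(1,\tau,\tau^\#,\det\tau)$. The complexified duality group is transitive on each non-zero level set of $I_4$. Any vector with $I_4\ne0$ can thus be brought to the form $(h,0,0,\tilde h)$ with $h\tilde h\ne0$. Its only splitting into two multiples of sections is $(h,0,0,0)+(0,0,0,\tilde h)$, and this is \eqref{V34}.

The unitary maps of $Z$ that preserve $\det Z$ are symmetries of the gauged theory. By the polar decomposition in a complexified Jordan algebra (\cite{FK}, chapter X), such a map brings any $z$ into the span of three orthogonal primitive idempotents, which is a copy of the STU algebra $\mathbb C^3$. The $T^3$ and $ST^2$ algebras are themselves subalgebras of $\mathbb C^3$. It is therefore enough to verify covariant identities in $z$ and $\bar z$ in the STU model. There
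\begin{equation}
\Delta=m_1^2-4|k_1|^2,\qquad m_1=|h|^2+|Z_1|^2-|Z_2|^2-|Z_3|^2,\qquad k_1=\bar hZ_1-\bar Z_2\bar Z_3,\label{hyperdet}
\end{equation}
and cyclically. If $Y$ is the real part of a multiple of the section at $\tau$, then $(m_1,k_1,\sqrt\Delta)$ is a positive multiple of $(1+|\tau_1|^2,\tau_1,1-|\tau_1|^2)$. Hence $\tau_1=2k_1/(m_1+\sqrt\Delta)$.

\section{The Change of Radial Coordinate}\label{app:radial}

We insert \eqref{reparam} into \eqref{BPS} and use \eqref{shift}. First, $\partial_rV=R(\hat V_\xi+2\nu)$ and
\begin{equation}
dY+\cU(Y)\,dr=R\big(J+2\nu b\,\ii\,d\xi+\cS\,\one\,d\xi\big).
\end{equation}
These give \eqref{hatV}. Next,
\begin{equation}
2\{dY,Y\}+4\cK(Y)\,dr=R^2\big[2\{dX,X\}+4\cK\,d\xi+2\nu J_b+(4\nu^2-2\nu_\xi)\,b\,d\xi\big].
\end{equation}
Since $\star=R\,\hat\star$ on two-forms and $4\nu^2-2\nu_\xi=R_{\xi\xi}/R$, this gives \eqref{hatom}. On one-forms $\star=\hat\star/R$, so the third equation of \eqref{BPS} gives $\dv J_Z=0$ and
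\begin{equation}
\dv J_b+2\nu_\xi b+2\nu J_b(\partial_\xi)=R^{-1}(\hat\star d\varpi)(\partial_\xi).
\end{equation}
Together with \eqref{hatom} this is \eqref{hatJ}.

For the symmetry statement we also need that $\varpi$ exists locally once the equations for $Y$ and $V$ hold. Put $\Omega=2\{dY,Y\}+4\cK\,dr$. The equation for $Y$ is $\nabla^2Y=-\partial_r\cU-4a\,\cU+\Omega_r\ii$, and \eqref{ham} gives $\{\partial_r\cU,Y\}=2\partial_r\cK+2a\{\partial_rY,Y\}$. Therefore
\begin{equation}
\nabla\cdot\Omega=2\{\nabla^2Y,Y\}+4\partial_r\cK+16a\cK=2a\big(\Omega_r-2\{\partial_rY,Y\}-4\cK\big)=0 .
\end{equation}

\section{Identities for the Rotating Solution}

We work in the STU model, with $t_i=|z_i|^2=1-s_i$ and $k=\bar z_2\bar z_3$. Then
\begin{equation}
\zeta_1=z_1u+kv-z_1s_2s_3,\qquad \dot\zeta_1=z_1\bar v+k\bar u,\qquad \bar\lambda z_1=t_1k,\qquad \lambda k=t_2t_3z_1 .
\end{equation}
We use $|v|^2=|u|^2-e_3$ throughout, as well as
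\begin{equation}
\sigma=t_1s_2s_3+s_1(1-t_2t_3)=s_2s_3+s_1(t_2s_3+t_3s_2).
\end{equation}

\subsection{The Quadratic Identities}\label{app:three}

For \eqref{id1} we expand
\begin{equation}
\bar\zeta_2\bar\zeta_3=k\bar u^2+z_1(t_2+t_3)\bar u\bar v+\lambda z_1\bar v^2-ks_1(s_2+s_3)\bar u-z_1s_1(t_2s_3+t_3s_2)\bar v+ks_1e_3 .
\end{equation}
Then $\bar\eta\zeta_1-\bar\zeta_2\bar\zeta_3$ and $\frac12\Lambda\dot\zeta_1$ are both equal to
\begin{align}
&z_1\big[|u|^2\bar v-u\bar v-(1+t_2t_3)\bar u\bar v-\lambda\bar v^2+\sigma\bar v\big]\nonumber\\
&\qquad+k\big[|u|^2\bar u-\bar u^2-\bar\lambda v\bar u-(1+t_1)|u|^2+\sigma\bar u+t_1e_3\big].
\end{align}

For \eqref{id2} we have
\begin{align}
|\eta|^2&=|u|^2|v|^2+|\lambda|^2|u|^2+|v|^2+2\Re\big(\lambda u\bar v-|u|^2\bar\lambda v-|v|^2u\big),\\
|\zeta_1|^2&=t_1|u|^2+t_2t_3|v|^2+t_1s_2^2s_3^2+2\Re\big(\lambda u\bar v-s_2s_3\bar\lambda v-t_1s_2s_3u\big).
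\end{align}
The difference factorizes,
\begin{equation}
|\eta|^2-|\zeta_1|^2=\tfrac12\Lambda\big(|u|^2-s_2s_3\big),\label{id2i}
\end{equation}
and the sum over the three components is \eqref{id2}.

For \eqref{id3} write $\delta=e^{2i\gamma}\cE+e^{-2i\gamma}\bar\cE$ with $\cE=v\partial_u+\bar u\partial_{\bar v}$. By complex conjugation it is enough to show that
\begin{equation}
\bar\eta\,\cE\eta-\eta\,\cE\bar\eta-\bar\zeta\cdot\cE\zeta+\zeta\cdot\cE\bar\zeta=\tfrac12\Lambda\,\cE(w-\bar w)-\tfrac12(w-\bar w)\,\cE\Lambda .\label{id3E}
\end{equation}
We have $\cE\eta=v^2-\lambda v$, $\cE\bar\eta=\bar u^2-\bar u$, $\cE\zeta=zv$, $\cE\bar\zeta=z^\#\bar u$, $\cE w=v$ and $\cE\bar w=\lambda\bar u$. Hence
\begin{align}
\bar\eta\,\cE\eta-\eta\,\cE\bar\eta&=v\bar u^2-\bar\lambda v^2\bar u+(|\lambda|^2-1-e_3)v\bar u+e_3(v+\lambda\bar u-\lambda),\\
\zeta\cdot\cE\bar\zeta-\bar\zeta\cdot\cE\zeta&=(|z^\#|^2-|z|^2)v\bar u+(e_2-3e_3)v-\lambda e_2\bar u+3\lambda e_3 .
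\end{align}
Their sum and the right side of \eqref{id3E} are both equal to
\begin{equation}
v\bar u^2-\bar\lambda v^2\bar u+2(|\lambda|^2-1)v\bar u+\sigma v-\lambda(\sigma+e_3)\bar u+2\lambda e_3 .
\end{equation}

\subsection{The Quartic Invariant}\label{app:W}

We evaluate \eqref{hyperdet} on $\hat X+\nu\Lambda\one=\Lambda Y/R$. By \eqref{id1} and \eqref{id2i} we get $m_1=\Lambda\hat m$ and $k_1=\Lambda\hat k$, where
\begin{equation}
\hat m=\nu^2\Lambda+2\nu\Re\eta+m_0,\qquad m_0=\tfrac12\big(|u|^2+2s_2s_3-e_2\big),\qquad \hat k=\nu\zeta_1+\tfrac12\dot\zeta_1 .
\end{equation}
Thus $e^{-2U}=L^2H^2W/D$ with $W^2=H^4(\hat m^2-4|\hat k|^2)$. Since $2x_+=Au+H\bar v$ and $2x_-=A\bar v+Hu$, we have $H^2\hat m=M_1$ and $H^2\hat k=K_1$. This proves \eqref{scalars}.

To reach \eqref{metricfns} we show that
\begin{align}
\hat m^2-4|\hat k|^2+(\dot B+2\nu B)^2=\Lambda\Big[&\nu^4\Lambda+\nu^3\dot\Lambda+\tfrac12\nu^2(\ddot\Lambda-\Lambda)\nonumber\\
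&+\nu\big(2\Re uv-\tfrac14\dot\Lambda\big)+\tfrac14(|u|^2+\sigma)-\tfrac1{16}\Lambda\Big].\label{Wid}
\end{align}
The orders $\nu^4$ and $\nu^3$ are immediate. The order $\nu^2$ follows from \eqref{id2i}, and the order $\nu$ from its dot derivative. The order $\nu^0$ follows from $\dot B=\Im w$, from $\Re w=\frac12(|u|^2+\sigma)-\frac14\Lambda$ and from
\begin{equation}
|w|^2-|\dot\zeta_1|^2=(1-t_2t_3)\big(s_1|u|^2+t_1e_3\big)=\tfrac14(|u|^2+\sigma)^2-m_0^2 .
\end{equation}

Let $\Lambda_l$ be the part of $\Lambda$ that is homogeneous of degree $l$ in $(q,p)$. Then $2\Re uv=\Lambda_2-\Lambda_{-2}$ and $2(|u|^2+\sigma)=\Lambda_2+\Lambda_0+\Lambda_{-2}$. The bracket in \eqref{Wid} is therefore
\begin{equation}
\sum_{l=-2}^2\big(\nu+\tfrac12\big)^{2+l}\big(\nu-\tfrac12\big)^{2-l}\Lambda_l=\frac1{H^4}\sum_{l=-2}^2(\alpha qp)^{2-l}\Lambda_l=\frac{q^2p^2\,\Xi}{H^4} .
\end{equation}
By \eqref{Bprops}, $H^2(\dot B+2\nu B)=qp(\chi_1+\chi_2)$. Multiplying \eqref{Wid} by $H^4$ now gives the expression for $W^2$ in \eqref{metricfns}. The remaining metric functions are $E=D\varpi_\phi$ and $C=(W^2QP-E^2)/D$.

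\begin{thebibliography}{99}
\bibitem{PD} J.~F.~Plebanski and M.~Demianski, Annals Phys. {\bf 98} (1976) 98.
\bibitem{AMO} N.~Alonso-Alberca, P.~Meessen and T.~Ort\'in, hep-th/0003071.
\bibitem{KN} D.~Klemm and M.~Nozawa, ``Supersymmetry of the C-metric and the general Plebanski-Demianski solution,'' arXiv:1303.3119.
\bibitem{FGIMS} P.~Ferrero, J.~P.~Gauntlett, J.~M.~P\'erez Ipi\~na, D.~Martelli and J.~Sparks, ``Accelerating black holes and spinning spindles,'' arXiv:2012.08530.
\bibitem{CK} S.~L.~Cacciatori and D.~Klemm, ``Supersymmetric AdS$_4$ black holes and attractors,'' arXiv:0911.4926.
\bibitem{Katmadas} S.~Katmadas, ``Static BPS black holes in U(1) gauged supergravity,'' arXiv:1405.4901.
\bibitem{Halmagyi} N.~Halmagyi, ``Static BPS black holes in AdS$_4$ with general dyonic charges,'' arXiv:1408.2831.
\bibitem{EH} H.~Erbin and N.~Halmagyi, ``Quarter-BPS black holes in AdS$_4$-NUT from $\mathcal N=2$ gauged supergravity,'' arXiv:1503.04686.
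\bibitem{HKT1} K.~Hristov, S.~Katmadas and C.~Toldo, ``Rotating attractors and BPS black holes in AdS$_4$,'' arXiv:1811.00292.
\bibitem{HKT2} K.~Hristov, S.~Katmadas and C.~Toldo, ``Matter-coupled supersymmetric Kerr-Newman-AdS$_4$ black holes,'' arXiv:1907.05192.
\bibitem{FIMS} P.~Ferrero, M.~Inglese, D.~Martelli and J.~Sparks, ``Multi-charge accelerating black holes and spinning spindles,'' arXiv:2109.14625.
\bibitem{CC} D.~D.~K.~Chow and G.~Comp\`ere, ``Dyonic AdS black holes in maximal gauged supergravity,'' arXiv:1311.1204.
\bibitem{ML} L.~Ma and H.~L\"u, ``General eight-charge dyonic rotating AdS black holes in gauged STU supergravity,'' arXiv:2611.41150.
\bibitem{WZ} Y.-T.~Wang and W.~Zheng, ``Eight-charge rotating AdS black holes in gauged STU supergravity,'' arXiv:2611.36471.
\bibitem{NUT13} ``General 13-parameter non-extremal rotating charged AdS black holes with a cosmic string in four-dimensional gauged STU supergravity,'' arXiv:2612.43032.
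\bibitem{VP} J.~F.~V\'azquez-Poritz, ``Accelerating, rotating eight-charge dyonic AdS black holes in gauged STU supergravity,'' arXiv:2612.41312.
\bibitem{CCKM} S.~L.~Cacciatori, M.~M.~Caldarelli, D.~Klemm and D.~S.~Mansi, ``More on BPS solutions of $N=2$, $D=4$ gauged supergravity,'' hep-th/0406238.
\bibitem{KP} V.~A.~Kosteleck\'y and M.~J.~Perry, hep-th/9512222; M.~M.~Caldarelli and D.~Klemm, hep-th/9808097.
\bibitem{CKMZ} S.~L.~Cacciatori, D.~Klemm, D.~S.~Mansi and E.~Zorzan, ``All timelike supersymmetric solutions of $N=2$, $D=4$ gauged supergravity coupled to abelian vector multiplets,'' arXiv:0804.0009.
\bibitem{MO} P.~Meessen and T.~Ort\'in, Nucl. Phys. {\bf B863} (2012) 65, arXiv:1204.0493.
\bibitem{Sparks} J.~Sparks, ``Localization in supergravity,'' arXiv:2602.21782.
\bibitem{GST} M.~G\"unaydin, G.~Sierra and P.~K.~Townsend, Nucl. Phys. {\bf B242} (1984) 244.
\bibitem{CFMZ} B.~L.~Cerchiai, S.~Ferrara, A.~Marrani and B.~Zumino, ``Duality, entropy and ADM mass in supergravity,'' arXiv:0902.3973.
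\bibitem{FK} J.~Faraut and A.~Kor\'anyi, \emph{Analysis on Symmetric Cones}, Oxford University Press, 1994.
\end{thebibliography}

\end{document}
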